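# Dynamic first fit: the rightmost item, general lifetimes, and a rate of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coffman, Kadota and Shepp conjectured that under first fit the expected empty space to the left of the rightmost item is negligible compared with the expected occupied space. Ernst, Stolyar and Wang proved a bulk version for discrete sizes and exponential lifetimes, which does not control the rightmost item. We prove the conjecture in its original form for every size law carried by a well-ordered set with a finite $s\log^+s$ moment. We also allow a broad class of lifetime laws, and obtain a power saving when the sizes form a finite divisibility chain. An example shows that the bulk statement alone does not imply the conjectured one.

## 1. Introduction

Items arrive according to a Poisson process of rate $r$ on $\mathbb R$. Sizes are i.i.d. Lifetimes are i.i.d. with mean 1 and are independent of the sizes. A *hole* is a maximal empty interval of $[0,\infty)$. First fit places an arriving item at the left end of the leftmost hole that can hold it, where it stays until it departs.

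The system is almost surely empty at arbitrarily remote past times, so this rule defines a stationary process. Let $V$ be the total size of the items present. Let $R$ be the right end of the rightmost item, with $R=0$ if there is none. The conjecture of Coffman, Kadota and Shepp [4] is that, for exponential lifetimes and a fixed size law,
$$\frac{\mathbb E(R-V)}{\mathbb EV}\to0\qquad(r\to\infty).\tag{1}$$

### Previous results

For equal sizes, (1) was proved in [3] and refined in [1, 2]. Coffman and Leighton [5] gave lower bounds for all online rules and an upper bound for a rule other than first fit.

For first fit with unequal sizes, the best result I know is that of Ernst, Stolyar and Wang [6, Theorem 4.1]. They assume exponential lifetimes, finite mean size $M$, and sizes forming an increasing sequence that is finite or tends to infinity. They prove that $[0,Mr)$ is filled, up to length $o(r)$, by items in increasing order of size.

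This leaves $o(r)$ items unaccounted for, and one such item can determine $R$. To my knowledge, neither (1) nor any rate of convergence was known for a non-degenerate size law.

### New results

We use the following assumptions.

* **(A1)** $H$ is a law on $(0,\infty)$ with finite mean $M$. It is carried by a *well-ordered* set, that is, a set with no infinite strictly decreasing sequence. At arrival rate $r$ the size law is $H_r$, where $H_r\to H$ in total variation and $s$ is uniformly integrable under $(H_r)$.
* **(A2)** The lifetime has density $g$, survival function $\bar G$, and hazard rate $h=g/\bar G$ with $0<h\le\kappa<\infty$.
* **(A3)** $s\log^+s$ is uniformly integrable under $(H_r)$, and $\bar G(t)\le Ce^{-\theta t}$ for some $\theta>0$.

The main case is $H_r=H$. A well-ordered set of sizes is countable, but it may have infinitely many finite accumulation points. Every phase-type lifetime law satisfies the conditions on $\bar G$. Condition (A2) also allows heavy tails, such as the lognormal.

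For an atom $\alpha$ of $H$ put
$$b_\alpha=\int_{s<\alpha}s\,dH,\qquad B_\alpha=[b_\alpha,\ b_\alpha+\alpha H\{\alpha\}).$$
By well-ordering, these intervals partition $[0,M)$. Call an item *sorted* if its size $\alpha$ is an atom of $H$ and the item is contained in $rB_\alpha$. Let $U(y)$ be the length of $[0,ry)$ not covered by sorted items.

**Theorem 1.** Under (A1) and (A2), $\mathbb EU(M)=o(r)$.

This contains the main theorem of [6]. Our main result is the next one.

**Theorem 2.** Under (A1)–(A3), $\mathbb E|R-Mr|=o(r)$. In particular, (1) holds.

**Corollary 3.** Let lifetimes be exponential and let $\Sigma\subset(0,\infty)$ be any countable set. Give the laws on $\Sigma$ with finite $s\log^+s$ moment the metric $\sum_{s\in\Sigma}(1+s\log^+s)|H\{s\}-H'\{s\}|$. Then (1) holds for a comeagre set of these laws. In particular, it holds for some law with an atom at every positive rational.

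**Theorem 4.** Let lifetimes be exponential. Let $H_r=H$ have $m$ atoms, each an integer multiple of the preceding one. With $c=5^{-m}$,
$$\mathbb EU(M)=O(r^{1-c}),\qquad \mathbb E(R-V)=O(r^{1-c}\log r).$$

**Theorem 5.** Let lifetimes be exponential. There are laws $H_r$, each with three atoms, that satisfy (A1) with $H=\delta_1$ and for which $\mathbb ER/\mathbb EV\to\infty$.

Thus (A3) cannot simply be dropped from Theorem 2. The laws in Theorem 5 depend on $r$, so they do not disprove (1) for a fixed law. I do not settle (1) for continuous laws, and I do not claim that the exponent in Theorem 4 is sharp.

**Sources of the method.** The left-to-right induction, the capacity $D$ below, and the idea of merging holes by a prescribed run of arrivals come from [6]. We replace their fragmentation functional by a simple count $K$. We run the induction in a norm that detects events of probability $1/\log r$, because the rightmost item may have arrived about $\log r$ time units ago. The dyadic decomposition in Section 4 adapts the idea of Robson's worst-case bound [7].

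## 2. Tools

Assume (A1) and (A2). Put $\ell=\log r$ if (A3) holds, and $\ell=1$ otherwise. Define the expected-shortfall norm
$$\|X\|=\sup\{\mathbb E[W|X|]:\ 0\le W\le\ell,\ \mathbb EW\le1\}.$$
It is monotone and depends only on the law of $|X|$. For large $r$,
$$\mathbb E|X|\le\|X\|\le\ell\,\mathbb E|X|,\qquad \|X\|\le|\mathbb EX|+\ell\sqrt{\operatorname{Var}X}.$$
Call $X$ *negligible*, written $X=o_*(r)$, if $\|X\|=o(r)$. The integral of a negligible stationary process over a bounded interval is negligible. We use three facts repeatedly.

**(F1)** A Poisson variable with mean $O(r)$ equals its mean plus $o_*(r)$. This applies to the number $n(t)$ of items present, and to the number with size or age in a given set.

**(F2)** Let $V_A(T)$ be the total size of the items larger than $A$ that are present at some time in $[0,T]$. Then
$$\limsup_r\|V_A(T)\|/r\le(1+T)\tau(A),\qquad \tau(A):=\limsup_r\int_{s>A}s\,dH_r,$$
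and $\tau(A)\to0$ as $A\to\infty$. For $\ell=1$ this is a computation of the mean. Under (A3), sizes at most $\sqrt r$ contribute variance $O(r^{3/2})$, and larger sizes contribute mean $o(r/\log r)$.

**(F3)** In the filtration of the observed history, an item of age $x$ departs with intensity $h(x)$. Attach a bounded predictable jump to each possible arrival and departure. On a bounded interval, the sum of the jumps differs from its compensator by a martingale. By Doob's inequality its supremum has second moment $O(r)$, and so is negligible.

**Lemma 6.** Let $\mathcal C$ be a class of items. Suppose membership is decided on arrival by a time-invariant function of the item's size and position. If the number of $\mathcal C$-items present is $\nu r+o_*(r)$, then so is their total departure intensity.

*Proof.* Extend $\bar G$ and $g$ by zero to negative arguments. Let $a_i$ denote arrival times, and put $X(\phi)=\sum_{i\in\mathcal C}\phi(-a_i)$ for bounded integrable $\phi$. Comparison with the sum over all arrivals gives $\|X(\phi)\|\le r\|\phi\|_{L^1}+o(r)$.

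An item's lifetime is independent of its membership and of all earlier items. So the number of $\mathcal C$-items at time $t$ differs from $X(\bar G(t+\cdot))$ by a sum of orthogonal centred terms, of total variance at most $r$. Likewise their departure intensity at time 0 differs from $X(g)$ by a centred variable of variance at most $\kappa^2r$.

Hence $X(\phi)=\nu r\int\phi+o_*(r)$ for every finite linear combination $\phi$ of translates of $\bar G$. Wiener's theorem [8] states that the translates of an $L^1$ function span a dense subspace of $L^1(\mathbb R)$ if its Fourier transform has no real zero. The transform of $\bar G$ equals 1 at zero and $(\hat g(\xi)-1)/(i\xi)\ne0$ elsewhere. Approximating $g$ in $L^1$ gives $X(g)=\nu r+o_*(r)$. ∎

**Lemma 7.** Let $\alpha$ be an atom of $H$, or let $\alpha=\infty$ with $b_\infty=M$. If $U(b_\alpha)$ is negligible, then so is the number of unsorted items of size less than $\alpha$ that are present at some time in a fixed bounded interval.

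*Proof.* At a fixed time there are $rH((0,\alpha))+o_*(r)$ items of size less than $\alpha$. For each atom $\beta<\alpha$, at least $rH\{\beta\}-U(b_\alpha)/\beta$ items of size $\beta$ are sorted. Summing over arbitrarily large finite sets of atoms proves the claim at a fixed time.

An item present during an interval is either present at its end or departs during it. These departures are negligible by (F3) and $h\le\kappa$. ∎

## 3. Proof of Theorem 1

We prove the stronger statement
$$U(M)=o_*(r).\tag{2}$$
For $y\le y'$ we have $0\le U(y')-U(y)\le r(y'-y)$. So the set of $y\in[0,M]$ for which $U(y)$ is negligible is an interval $[0,y^*]$. Suppose that $y^*<M$.

Let $\alpha$ be the atom with $y^*\in B_\alpha$. Put $b=b_\alpha$, $p=H\{\alpha\}$ and $\nu=(y^*-b)/\alpha<p$. Choose $\varepsilon>0$ so that
$$\eta:=p-\nu-2\kappa\varepsilon/\alpha>0.$$
Set $y=y^*+\varepsilon$ and $I=[rb,ry)$. The mean lifetime is 1, so $\kappa\ge1$ and hence $I\subset rB_\alpha$. We show that $U(y)$ is negligible, which is a contradiction.

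We use the following terms.

* An item is *small* if its size is less than $\alpha$. A *stray* is an unsorted small item. Every small item meeting $I$ is a stray.
* A *gap* is a component of the empty part of $I$. It is *long* if its length is at least $\alpha$.
* An arrival or departure is *irregular* if the item is a stray, or meets $I$ without being contained in it.

At most two items of the last kind are present at a time. By Lemma 7 and (F3), the number of irregular events in a bounded interval is negligible.

### Step 1. Long holes are refilled quickly

Define the *capacity* $D=\sum_\Gamma\lfloor|\Gamma|/\alpha\rfloor$, summed over the components $\Gamma$ of the empty part of $[0,ry)$. Arrivals never increase $D$. If $D\ge1$, an arrival of size $\alpha$ decreases it by 1.

Let an item have length $e$ in $[0,ry)$, with adjacent empty lengths $u,v$ in $[0,ry)$. Its departure increases $D$ by an integer $j$ satisfying
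$$j\le e/\alpha+2,\qquad j\alpha\le e+u+v.\tag{3}$$
Let $\Lambda$ be the sum of $h(\text{age})\,j$ over all items. We claim that
$$\Lambda\le(p-\eta)r+o_*(r).\tag{4}$$

First consider the sorted small items. Each has $j\le3$. If its size is at most $\alpha-\gamma$, where $\gamma>0$, then (3) also gives $j\le(u+v)/\gamma$. Except for the rightmost of these items, their adjacent holes lie in $[0,rb)$. So their values of $j$ sum to at most
$$3+2U(b)/\gamma+3\,\#\{\text{items with size in }(\alpha-\gamma,\alpha)\}.\tag{5}$$
Letting $\gamma\downarrow0$ after $r\to\infty$ shows that their contribution is negligible.

Next let $\mathcal C$ consist of the items of size $\alpha$ contained in $[rb,ry^*)$. There are $\nu r+o_*(r)$ of them, so Lemma 6 applies. Use $j\le1+(u+v)/\alpha$ for these, and $j\le(e+u+v)/\alpha$ for all remaining items. The remaining items and the holes cover at most $\varepsilon r+U(y^*)+\alpha$ of $[0,ry)$, and each hole is counted at most twice. Thus $\Lambda\le\nu r+2\kappa\varepsilon r/\alpha+o_*(r)$, which is (4).

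Fix a large integer $N$. Put $A=N^{1/3}\ge\alpha$ and $f(x)=\int_0^x\min(z/N,1)\,dz$. The change in $f(D)$ is at most:

* $-f'(D)+1/N$ at an arrival of size $\alpha$, and 0 at any other arrival;
* $jf'(D)+(A/\alpha+2)^2/N$ at a departure of size at most $A$;
* $3s/\alpha$ at a departure of size $s>A$.

Apply (F3) to the first two kinds of jump and (F2) to the third. By (4), simultaneously for all $0\le t_1\le t_2\le T$,
$$f(D(t_2))+\eta r\int_{t_1}^{t_2}\mathbf 1\{D\ge N\}\,dt\le f(D(t_1))+\mathcal E.\tag{6}$$
Here $\mathcal E\ge0$ and $\limsup_r\|\mathcal E\|/r\le(1+T)\delta_N$, where
$$\delta_N=\frac{1+\kappa(A/\alpha+2)^2}{N}+\frac{3\tau(A)}\alpha\longrightarrow0\qquad(N\to\infty).$$
Since $f(D)\le ry/\alpha$, it follows that
$$\limsup_{T\to\infty}\limsup_r\frac1T\Big\|\int_0^T\mathbf 1\{D\ge N\}\,dt\Big\|\le\delta_N/\eta.\tag{7}$$

Now take $T=y/(\alpha\eta)$ in (6). If $D(t_1)<N$ for some $t_1\in[0,T]$, then $f(D(T))\le N+\mathcal E$. Otherwise, taking $t_1=0$ gives $f(D(T))\le\mathcal E$. In both cases $D(T)\le2N+\mathcal E$. As $N$ is arbitrary,
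$$D=o_*(r).\tag{8}$$

### Step 2. An almost monotone count

Let $K$ be the number of items of size at least $\alpha$ contained in $I$, plus the number of long gaps. Clearly $\alpha K\le|I|$.

Consider an item of size at least $\alpha$ contained in $I$. Its arrival increases $K$ by 1 if the rest of the gap it enters is still long. Call such an arrival a *split*. Otherwise its arrival leaves $K$ unchanged.

Its departure decreases $K$ by the number of adjacent long gaps. The total intensity of these decreases is at most $2\kappa D$.

Any other event that changes $K$ is irregular, and changes it by at most 2. By (8) and (F3), uniformly for $0\le t_1\le t_2\le T$,
$$K(t_2)-K(t_1)=\#\{\text{splits in }(t_1,t_2]\}+o_*(r).\tag{9}$$

Call a family $X_T\ge0$ *null* if $\lim_{T\to\infty}\limsup_r\|X_T\|/(rT)=0$. By (9) and $K\le Mr/\alpha$, the number of splits in $[0,T]$ is null.

### Step 3. Spare room produces splits

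A *$k$-chain* is a sequence $x_0,\dots,x_{k+1}$ of consecutive items contained in $I$ such that:

* $x_1,\dots,x_k$ have size at least $\alpha$;
* no gap between $x_0$ and $x_{k+1}$ is long;
* the distance from the right end of $x_0$ to the left end of $x_{k+1}$ is at least $(k+1)\alpha$.

Let $Z_k\le n$ be the number of $k$-chains. We show by induction on $k\ge1$ that $\int_0^TZ_k\,dt$ is null.

Let $k\ge2$ and assume the claim for $k-1$. A $(k-1)$-chain is destroyed only when one of its $k+1$ items departs or a stray lands inside it. Each event destroys at most $k+1$ such chains. So the number destroyed in $[0,T]$ is at most
$$(k+1)\kappa\int_0^TZ_{k-1}\,dt+o_*(r).$$
The number created exceeds the number destroyed by at most $n(T)$. Hence the number of $(k-1)$-chains created in $[0,T]$ is null.

Now let $k\ge1$ and fix $N$. A *trial* is a departure of the item $x_1$ of a $k$-chain, from a state with $D<N$ and $n\le2r$. It *succeeds* if the next $N$ events are all arrivals of size $\alpha$. Comparing intensities shows that, for large $r$, the conditional probability of success is at least $c_N=(p/(2+6\kappa))^N$.

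A trial opens a long gap $\Gamma$ starting at the right end of $x_0$. The holes to the left of $\Gamma$ have capacity less than $N$. So on success, one of the $N$ arrivals, say $x'$, is placed at the left end of $\Gamma$.

If the rest of $\Gamma$ is long, this arrival is a split. That is always the case when $k=1$. Otherwise it creates the $(k-1)$-chain $x',x_2,\dots,x_{k+1}$. Distinct successful trials give distinct arrivals, each before the next trial. Thus the number of successful trials in $[0,T]$ is null.

The outcome of a trial is known by the time of the next trial. The success indicators minus their conditional means are therefore martingale differences, and their sum over $[0,T]$ has variance at most $rT$. So
$$c_N\,\#\text{trials}\le\#\text{successes}+o_*(r),$$
and the number of trials is null. By (F3), so is the integral of the trial intensity $\lambda(t)$.

Finally, for any $\gamma>0$,
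$$Z_k\le\lambda/\gamma+\#\{\text{items with }h(\text{age})<\gamma\}+2r\mathbf 1\{D\ge N\}+2|n-r|.$$
By (F1) and (7),
$$\limsup_T\limsup_r\frac1{rT}\Big\|\int_0^TZ_k\,dt\Big\|\le\int_0^\infty\bar G\,\mathbf 1\{h<\gamma\}\,dx+\frac{2\delta_N}\eta.$$
Letting $\gamma\downarrow0$ and $N\to\infty$ completes the induction.

### Step 4. Conclusion

Fix $k$, and list the items contained in $I$ from left to right as $z_0,z_1,\dots$. Cut $I$ at the right end of $z_{ik}$ whenever $z_{ik+1}$ exists. A piece between two consecutive cuts contains exactly $k$ items. Call it *tight* if none of them is small and its length is less than $(k+1)\alpha$. There are at most $K/k$ tight pieces.

If a piece between two cuts is not tight, then the corresponding items $z_{ik},\dots,z_{(i+1)k+1}$ have a stray in their interior, enclose a long gap, or form a $k$-chain. Counting also the end pieces, at most $Z_k+\#\text{strays}+2D+2$ pieces are not tight.

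Each piece meets at most $k+2$ items and $k+3$ gaps. Therefore, for every $A$,
$$0\le|I|-\alpha K\le\frac{Mr}k+(k+3)(A+\alpha)\big(Z_k+\#\text{strays}+2D+2\big)+\alpha D+V_A,$$
where $V_A$ is the total size of the items larger than $A$ now present. Integrate over $[0,T]$ and use Step 3, Lemma 7, (8) and (F2). Since $k$ and $A$ are arbitrary, $\int_0^T(|I|-\alpha K)\,dt$ is null.

By (9),
$$|I|-\alpha K(T)\le\frac1T\int_0^T(|I|-\alpha K)\,dt+o_*(r).$$
The norm of the left side does not depend on $T$, so $|I|-\alpha K$ is negligible. By (8), $I$ then contains $|I|/\alpha-o_*(r)$ items of size at least $\alpha$.

The sum of $(\text{size}-\alpha)$ over these items is therefore negligible. So is the number of them larger than $\alpha+\gamma$, for each $\gamma>0$. Since $H((\alpha,\alpha+\gamma])\to0$ as $\gamma\downarrow0$, all but a negligible number have size exactly $\alpha$, and these are sorted. Hence $U(y)$ is negligible. This contradiction proves (2) and Theorem 1. ∎

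## 4. The rightmost item

### Proof of Theorem 2

Here $\ell=\log r$. If $X_1,\dots,X_k\ge0$ have the same law, then
$$\mathbb E\max_iX_i\le(1+k/\ell)\|X_1\|.\tag{10}$$
Indeed, the definition of the norm gives $\mathbb E[X_i;E]\le(\mathbb P(E)+1/\ell)\|X_i\|$ for every event $E$. Sum this over the events "$i$ is the first maximizing index".

Say that an item has *class* 0 if its size is less than 1, and class $j\ge1$ if its size lies in $[2^{j-1},2^j)$. Let $q_j$ be the probability of class $j$ under $H_r$. Put $J=\lceil\log_2r\rceil$, fix a constant $\lambda$ with $e^{\theta\lambda}\ge4$, and set $T_j=\lambda(2J-j)$.

An item is *recent* if it has class $j\le J$ and arrives in $[-T_j,0]$. Let $x_{-1}=Mr$. For $j\ge0$, let $x_j$ be the maximum of $Mr$ and the right ends of all recent items of class at most $j$.

Suppose $x_j>x_{j-1}$, and consider the configuration just after a recent class-$j$ item is placed with right end $x_j$. Every hole to its left is shorter than $2^j$. Charge each hole to the item that follows it. With $S_j=[x_{j-1},x_j)$, this gives
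$$|S_j|\le\sum_{z\text{ meeting }S_j}\Big(|z\cap S_j|+2^j\,\mathbf 1\{\text{the left end of }z\text{ lies in }S_j\}\Big).\tag{11}$$
All items in this sum are unsorted. Sum (11) over $0\le j\le J$ and divide the terms into three groups.

**(i) Items of class $i<j$.** Such an item is not recent. So it arrived before $-T_i$ and is still present at time $-T_j$. The expected number of these is at most $Crq_ie^{-\theta\lambda(j-i)}$, and each contributes at most $2^{j+1}$. Their expected total contribution is at most
$$Cr\sum_i2^{i+1}q_i\sum_{d\ge1}(2e^{-\theta\lambda})^d\le C're^{-\theta\lambda},$$
with $C'$ independent of $\lambda$ and $r$.

**(ii) Items of class at least $j$ and size greater than $\sqrt r$.** The segments $S_j$ are disjoint. So each such item contributes at most three times its size, in total over all $j$. The expected contribution is at most
$$3(1+T_0)\,r\int_{s>\sqrt r}s\,dH_r=o(r),$$
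by (A3) and $T_0=O(\log r)$.

**(iii) Items of class at least $j$ and size at most $\sqrt r$.** Let $Q_j$ be the sum of $3\cdot\text{size}+1$ over all unsorted items of this kind that are present at some time in $[0,1]$. Cover $[-T_0,0]$ by $O(\log r)$ unit intervals. By (10), the expected contribution is $O\big(\sum_{j\le J}\|Q_j\|\big)$.

For fixed $j$, (2), Lemma 7 and (F2) give $\|Q_j\|=o(r)$. For $j\ge1$, dropping the condition "unsorted" gives, uniformly in $j$,
$$\|Q_j\|\le8r\int_{s\ge2^{j-1}}s\,dH_r+O(r^{3/4}\log r).$$
Hence, for $j_0\ge1$,
$$\sum_{j=j_0}^J\|Q_j\|\le8r\int_{s\ge2^{j_0-1}}s(1+\log_2s)\,dH_r+o(r).$$
By (A3) the integral is uniformly small for large $j_0$. So group (iii) contributes $o(r)$.

We have shown that
$$\mathbb Ex_J\le Mr+C're^{-\theta\lambda}+o(r).\tag{12}$$

It remains to treat the items present at time 0 that are not recent. Each has size at least $r$ or age at least $\lambda J$. Since $e^{-\theta\lambda J}\le r^{-2}$, their expected number $\mu$ is $o(1)$, and their expected total size $v$ is $o(r)$.

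An item of size $s_i$ arriving at time $a_i$ ends at or before $R(a_i-)+s_i$. So for any $L$,
$$R(0)\wedge L\le x_J+\sum_i\big((R(a_i-)\wedge L)+s_i\big),$$
where the sum is over the non-recent items present at time 0. Poisson arrivals see the stationary law, independently of their own sizes and lifetimes. Therefore
$$(1-\mu)\,\mathbb E(R\wedge L)\le\mathbb Ex_J+v.\tag{13}$$
Let $L\to\infty$, then $r\to\infty$, then $\lambda\to\infty$. By (12), $\limsup_r\mathbb ER/r\le M$.

Finally, $R\ge V$, and $\mathbb E|V-Mr|=o(r)$ by (A1) and truncation of the sizes. The theorem follows. ∎

### Proof of Corollary 3

The metric space is complete, and finitely supported laws are dense in it. Convergence to a finitely supported law $H$ in this metric implies (A1) and (A3).

By Theorem 2 and a diagonal argument, for each $k$ the set of laws with $\limsup_r\mathbb E(R-V)/\mathbb EV<1/k$ contains a neighbourhood of every such $H$. It therefore contains a dense open set. The laws charging a given point of $\Sigma$ also form a dense open set. Now apply Baire's theorem. ∎

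## 5. Proof of Theorem 4

Constants depend only on $H$. Let $\mathcal A$ be the generator, so that $\mathbb E\mathcal AF=0$ for every bounded function $F$ of the configuration. The *rate* of a kind of event is its expected number per unit time.

Fix an atom $\alpha$, with $b=b_\alpha$ and $p=H\{\alpha\}$. Let $1/r\le\delta=o(1)$. We prove that
$$\mathbb EU(b)=O(\delta r)\quad\Longrightarrow\quad\mathbb EU(b+\alpha p)=O(\delta^{1/5}r).\tag{14}$$
Starting from $U(0)=0$ and $\delta=1/r$, this gives the first assertion after $m$ steps.

Put $\varepsilon=\delta^{1/5}$, $y=b+(1-\varepsilon)\alpha p$ and $I=[rb,ry)$. Use the terms of Section 3. The expected total size of the strays equals $\mathbb EU(b)$, so irregular events have rate $O(\delta r)$.

**Capacity.** Call a gap *odd* if its length is not a multiple of $\alpha$, and let $\Phi$ be the number of odd gaps. All sizes at least $\alpha$ are multiples of $\alpha$, so only irregular events can increase $\Phi$. A *collision* is a departure, not irregular, of an item lying between two odd gaps. It decreases $\Phi$, so collisions have rate $O(\delta r)$.

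The departure of an item of size $e\ge\alpha$ contained in $I$ increases $D$ by exactly $e/\alpha$, unless it is a collision or the item is the first one contained in $I$. At most $U(b)/\alpha+1$ items of size at least $\alpha$ meet $[0,rb)$. Sorted small items are covered by (5) with $\gamma=\alpha/2$. All jumps are bounded, so
$$\Lambda\le(1-\varepsilon)pr+Y,\qquad Y\ge0,\quad\mathbb EY=O(\delta r).$$
Thus $\mathcal AD^2\le2D(Y-\varepsilon pr)+O(r)$. Since $D=O(r)$,
$$\mathbb ED=O(\delta r/\varepsilon).\tag{15}$$
Balancing the increases and decreases of $K$ listed in Step 2 shows that splits also have rate $O(\delta r/\varepsilon)$.

**Larger items.** Let $Z=O(r)$ be the number of items of size at least $2\alpha$ contained in $I$. Suppose one of them, not the first item contained in $I$, departs when $D=0$. With probability bounded below, an arrival of size $\alpha$ precedes every other arrival and every departure of an item meeting $[0,ry)$. That arrival is a split. Hence
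$$\mathbb E[Z;D=0]=O(\delta r/\varepsilon).$$

Apply $\mathcal A$ to $Z\min(D,N)$, where $N=\lfloor\varepsilon pr/2\rfloor$. Increases of $Z$ have rate $\mathbb EZ$, so the changes of the first factor contribute at most $N\,\mathbb EZ$. Therefore
$$0\le-\varepsilon pr\,\mathbb E[Z;1\le D\le N]+pr\,\mathbb E[Z;D=0]+\mathbb E[ZY]+N\,\mathbb EZ.$$
By (15) and Markov's inequality, $\mathbb E[Z;D>N]=O(\delta r/\varepsilon^2)$. Combining these bounds gives
$$\mathbb EZ=O(\delta r/\varepsilon^2)=O(\varepsilon^3r).\tag{16}$$

**Odd gaps.** Let $w_1<\dots<w_\Phi$ be the right ends of the odd gaps, and put $d_i=(w_{i+1}-w_i)/\alpha$. Apart from irregular events, this set of points changes only when the item following an odd gap departs.

Call an odd gap *clean* if it is followed by an item of size $\alpha$ contained in $I$, and that item touches the next item. The departure of that item moves the corresponding $w_i$ right by exactly $\alpha$.

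With $O(1)$ exceptions at the boundary, an unclean odd gap is followed by a stray, by an item counted in $Z$, or by an item whose next gap is long or odd. By (15), (16) and the collision rate, the expected number of unclean odd gaps is $O(\varepsilon^3r)$.

Put $L=1/\varepsilon$, $\phi(d)=-((L-d)^+)^2$ and $\Psi=\sum_i\phi(d_i)$. Any event changes $\Psi$ by $O(L^2)$. Consequently
$$0=\mathbb E\mathcal A\Psi\le\mathbb E\sum_i\big[\phi(d_i+1)+\phi(d_i-1)-2\phi(d_i)\big]+O(L^2\varepsilon^3r).$$
Each bracket is nonpositive, and equals $-2$ when $d_i\le L-1$. At most $O(r/L)$ of the $d_i$ exceed $L-1$. Hence $\mathbb E\Phi=O(\varepsilon r)$.

The length of $I$ not covered by sorted items is $O(D+\Phi+Z+\#\text{strays}+1)$. The rest of $rB_\alpha$ has length $O(\varepsilon r)$. This proves (14).

**The right end.** Repeat Section 4 with a fixed $J\ge1$ such that all sizes are below $2^J$, and with $\lambda=2\log r$. Group (i) contributes $O(1)$, and group (ii) is empty for large $r$.

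The expected number of unsorted items present during a unit interval is $O(r^{1-c})$. Bounding the maximum over the $O(\log r)$ unit intervals by the sum shows that group (iii) contributes $O(r^{1-c}\log r)$. Finally $\mu$ and $v$ are $O(1/r)$, so (13) gives the second assertion. ∎

## 6. Proof of Theorem 5

Notation in this section is local. Let $n$ be large and $T=\log n$. Take three kinds of item:

| kind | size | arrival rate |
|---|---|---|
| unit | $1$ | $n$ |
| medium | $a=\lfloor n^{1/10}\rfloor$ | $m=n^{1/100}$ |
| giant | $s=\lceil nT^2/\sqrt{\log T}\rceil$ | $\gamma=T^{-2}$ |

Then $r=n+m+\gamma$, condition (A1) holds with $H=\delta_1$, and $\mathbb EV\sim n$. We show that for some constant $c>0$,
$$\mathbb P(R\ge s)\ge c\gamma\log T.\tag{17}$$
This gives $\mathbb ER\ge cn\sqrt{\log T}$ and proves the theorem.

The mechanism is as follows. When the number of units reaches a record, they fill every hole. Afterwards each record of the number of mediums pushes many mediums past the right end. If a giant sits there, they land beyond it and long outlive it.

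All endpoints are integers, so we speak of unit *cells*. Work in the time window $[0,20T]$. "With high probability" (w.h.p.) means outside an event of unconditional probability $O(n^{-c'})$ for some $c'>0$. Let $N_1$ and $N_2$ be the numbers of units and mediums present. Put
$$B=n^{0.011},\qquad d=\lceil n^{0.02}\rceil,\qquad T'=T/100.$$
By Poisson tail bounds, outside an event of superpolynomially small probability, $|N_1-n|\le n^{0.55}$ throughout the window and at most $B$ mediums appear in it. W.h.p. every item appearing in the window has lifetime less than $3T$.

**Climbing estimate.** *After a stopping time in $[0,19T]$, outside an event of probability $O(n^{-1/12})$, $N_1$ rises by $n^{1/4}$ within time $n^{-1/3}$, and no medium arrives or departs in that time.*

Indeed, the increments of $N_1$ dominate a symmetric walk with rate $n$ in each direction, minus a Poisson process of rate $n^{0.55}$. By the reflection principle, the walk reaches $2n^{1/4}$ in the given time except with probability $O(n^{-1/12})$. The Poisson term has mean below $n^{0.22}$. A medium event has probability $O(Bn^{-1/3})$. This proves the estimate. The same argument shows that, w.h.p., $N_2$ rises by $m^{1/4}$ within time 1 after such a stopping time.

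We use the estimate as follows. While an initial segment has an empty cell, every unit arrival fills one of its cells, and every unit departure empties at most one. So if the segment has at most $n^{1/4}$ empty cells, it becomes full during a climb.

**Step 1: a time with no bounded holes.** Let $\rho$ be the first time $t\ge6T$ at which $N_1(t)\ge\max_{[0,6T]}N_1$. Reversibility of $N_1$ gives $\mathbb P(\rho\le12T)\ge1/2$. In Steps 1–4, suppose that $\rho\le12T$ and that exactly one giant appears in the window, arriving at a time $\tau\in(\rho+1,\rho+T')$.

A unit arriving in $[0,\rho]$ has no empty cell to its left, so it ends by $N_1(\rho)+aB$. A medium arriving in $[3T,\rho]$ passes only holes shorter than $a$, so it ends by $N_1(\rho)+3aB$. Thus at time $\rho$ at most $3aB<n^{1/4}$ cells to the left of $R$ are empty. The same bounds give $R<2n$ on $[6T,\tau)$.

Let $\sigma$ be the first time at or after $\rho$ with no empty cell to the left of $R$. By the climbing estimate, $\sigma\le\rho+n^{-1/3}$ w.h.p.

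**Step 2: cells visited by units stay blocked.** For $t\in[\sigma,\sigma+T']$, let $W(t)$ be the set of cells not occupied by a unit at any time in $[\sigma,t]$. It has $O(B)$ components. This holds at time $\sigma$. Later, a component can split only when a unit lands at the right end of a non-unit item, and only once for each such item.

For each cell, consider the first unit that occupies it from time $\sigma$ on. The remaining lifetimes of these units can be drawn from an i.i.d. exponential family indexed by the cells. Each exceeds $T'$ with probability $n^{-0.01}$. So w.h.p., for all $t\in[\sigma,\sigma+T']$, every run of $d$ cells in $[0,2n)\setminus W(t)$ contains a unit at time $t$. This has the following consequence.

**(P)** If $X\subset[0,2n)$ is a union of $O(B)$ intervals of cells containing no unit at time $t$, then $|X\setminus W(t)|=O(Bd)$.

For $t<\tau$, call a bounded hole *fresh* if it meets $W(t)$. There are $O(B)$ fresh holes, and all other bounded holes are shorter than $d$. Every cell of $W(t)$ to the left of $R(t)$ has been occupied by a medium at some time in $[\sigma,t]$. By (P), each fresh hole has length at most $aB+O(Bd)<n^{1/4}$.

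**Step 3: fresh holes have small remainders.** Let $t_0=\sigma$, and let $t_1<t_2<\cdots$ be the later medium arrivals and departures before $\tau$. For each hole that is fresh at a time $t_i$, apply the climbing estimate when a unit first lands in one of its cells. There are $O(B^2)$ such stopping times. So w.h.p. every such hole that receives a unit before $t_{i+1}$ is disjoint from $W(t_{i+1}-)$.

Let $\Phi$ be the sum over fresh holes of (length mod $a$), so that $\Phi(\sigma)=0$. A medium arrival does not increase $\Phi$. A medium departure increases it by at most $2d$.

Consider a fresh hole $\Gamma$ at time $t_{i+1}-$, and a cell of $\Gamma\cap W(t_{i+1}-)$. That cell has been empty since $t_i$, so no unit has landed beyond it since then. At time $t_i$ it therefore lay in a bounded hole, which was fresh. That hole has received no unit, so it is contained in $\Gamma$.

Thus the fresh holes at $t_{i+1}-$ consist of whole fresh holes from time $t_i$, together with cells outside $W(t_{i+1}-)$. By (P), $\Phi(t_{i+1}-)\le\Phi(t_i)+O(Bd)$. Summing over $i$, we get that just before and just after every $t_i$ with $i\ge1$,
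$$\Phi=O(B^2d)<a.$$

**Step 4: few mediums fit to the left of the giant.** Put $w(t)=|W(t)\cap[0,R(t))|$, so that $w(\sigma)=aN_2(\sigma)$. Before $\tau$, $w$ increases only when a medium lands at the right end. At such a time all bounded holes are shorter than $a$, so the fresh holes have total length $\Phi<a$. Hence
$$w(\tau-)\le a\Big(1+\max_{[\sigma,\tau]}N_2\Big).$$
The giant lands at $R(\tau-)$. The set $W(t)$ decreases with $t$, so (P) gives, for all $t\in[\tau,\sigma+T']$,
$$\#\{\text{mediums in }[0,R(\tau-))\}\le2+\max_{[\sigma,\tau]}N_2.\tag{18}$$

**Step 5: counting records.** For integers $1\le j\le T'-3$, let $E_j$ be the event that:

* $\rho\le12T$;
* exactly one giant appears in the window, it arrives in $(\rho+j,\rho+j+1]$, and its lifetime exceeds 3;
* $\max_{[\rho+j+1,\rho+j+2]}N_2\ge\max_{[\rho,\rho+j+1]}N_2$.

These events are disjoint. The time $\rho$, the process $N_2$ and the arrivals and lifetimes of the giants are independent.

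The last condition has probability at least $1/(2k)$, where $k=j+1$. To see this, consider the maxima of $N_2$ over $2k$ consecutive unit intervals. A largest one dominates its $k$ predecessors or its $k$ successors. By stationarity and reversibility, the resulting $2k$ events all have the probability in question, and together they cover the sample space. Therefore $\mathbb P(E_j)\ge c_1\gamma/j$ for a constant $c_1>0$.

On $E_j$, the climbing estimate for $N_2$ shows that w.h.p. $N_2$ exceeds $\max_{[\sigma,\tau]}N_2$ by $m^{1/4}$ at some time in $[\rho+j+1,\rho+j+3]$. The giant is still present then. By (18), at least $m^{1/4}-2$ mediums lie to its right, and hence beyond $s$.

From the first time in the window at which so many mediums lie beyond $s$, w.h.p. one of them stays for a further time $\frac18\log m=T/800$. By stationarity,
$$20T\,\mathbb P(R\ge s)=\mathbb E\int_0^{20T}\mathbf 1\{R\ge s\}\,dt\ge\frac T{800}\Big(\sum_j\mathbb P(E_j)-O(n^{-c'})\Big).$$
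The sum is at least a constant times $\gamma\log T$. This proves (17). ∎
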